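# VALENCE-BOND FLUX AND BROKEN LATTICE SYMMETRY IN TWO-DIMENSIONAL QUANTUM ANTIFERROMAGNETS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

I consider antiferromagnets in the plane that have a random loop representation. I prove that a gapped ground state can be invariant under a rotation of order $q$ about a site of spin $S$ only if $q$ divides $2S$. For these models this establishes, as lower bounds, the degeneracies predicted by Haldane and by Read and Sachdev, including cases to which no Lieb-Schultz-Mattis theorem applies. Some open problems are listed at the end.

## INTRODUCTION

This paper takes the topological argument of (Nachtergaele, 1994) from chains to the plane. There the loops of an antiferromagnetic chain are assigned an integer winding index, and it is shown that for half-integer spin fast decay of correlations forces translation symmetry breaking (Theorems 3.2, 4.1 and 4.3 of that paper). The one-dimensional theory has since been developed much further (Bachmann and Nachtergaele, 2014; Aizenman et al., 2020; Ogata et al., 2021).

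In two dimensions a finer rule is expected. Field-theoretic arguments based on the Berry phases of hedgehogs (Haldane, 1988; Read and Sachdev, 1989, 1990) predict that a spin $S$ antiferromagnet without Néel order has $4,2,4,1$ ground states on the square lattice for $2S\equiv1,2,3,0 \pmod 4$. On the honeycomb lattice they predict three, unless 3 divides $2S$.

Symmetry alone does not account for this rule. For spin 1 on the square lattice and spin 1/2 on the honeycomb lattice there is no Lieb-Schultz-Mattis anomaly (Metlitski and Thorngren, 2018), and fully symmetric wave functions have been constructed that are numerically found to be featureless (Jian and Zaletel, 2016; Kim et al., 2016). I show that the rule nevertheless holds, as a lower bound, for the finite-range models with a loop representation, at all values of their coupling constants.

Section 2 constructs the loop measure of a ground state and derives its mixing properties from the gap. Section 3 contains the main results. Section 4 proves them by means of a quantization theorem for the flux of valence bonds, which replaces the winding index.

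## 2. THE MODELS AND THEIR LOOP MEASURES

### 2.1. *Hamiltonians and ground states*

Let $\Gamma=\Gamma_A\cup\Gamma_B\subset\mathbb R^2$ be a set of sites, divided into two sublattices, with distances between distinct sites bounded below. Fix $N\ge2$ and bounded integers $n_x\ge1$. To the site $x$ we attach $n_x$ *lines*, each carrying a copy of $\mathbb C^N$. The Hilbert space of the site is the symmetric subspace of $(\mathbb C^N)^{\otimes n_x}$. We write $V$ for the embedding of these subspaces, over whichever sites are involved. For two lines $u\ne v$ put
$$
h_{uv}=\begin{cases}\sum_{i,j}|ji\rangle\langle ij| &\text{if $u,v$ are on the same sublattice,}\\[2pt] \sum_{i,j}|ii\rangle\langle jj| &\text{otherwise.}\end{cases}\tag{2.1}
$$
A *bond* $b$ is a nonempty finite set of disjoint pairs of lines, and $h_b$ is the product of the corresponding $h_{uv}$. Let $\mathcal B$ be the set of bonds of diameter at most $r_0$. The Hamiltonians are
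$$
H=V^*H^0V,\qquad H^0=-\sum_{b\in\mathcal B}J_bh_b,\qquad 0\le J_b\le J.\tag{2.2}
$$
Averaging the $J_b$ over permutations of the lines at a site does not change $H$, so we take them to be invariant under these permutations. The group SU($N$) is a symmetry. It acts on $A$-lines by its defining representation and on $B$-lines by the conjugate one.

*Example 1.* Take $N=2$, $n_x=2S$, and rotate the spins of $\Gamma_B$ by $\pi$ about the second axis. Then (2.2) contains the finite-range multi-line models of (Nachtergaele, 1994), with interactions $Q_k^F$ and $Q_k^{AF}$. It also contains multi-spin interactions such as the $J$-$Q$ models (Sandvik, 2007).

*Example 2.* The choice $n_x=1$, $N=2S+1$ gives the single-line models with interaction $-P^{(0)}$ (Aizenman and Nachtergaele, 1994). General $n_x$ and $N$ give the SU($N$) antiferromagnets of Read and Sachdev with one-row Young diagrams. See also (Kaul, 2015).

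By a *symmetry* of the model we mean an isometry $g$ of the plane that preserves $\Gamma$, the $n_x$ and the $J_b$, and either preserves or exchanges the sublattices. It acts on observables by the automorphism $\alpha_g$ that moves the tensor factors.

Let $\Gamma_\nu$ be finite sets exhausting $\Gamma$, and let $H_\nu$ be Hamiltonians of the form (2.2) on $\Gamma_\nu$ whose couplings converge to the $J_b$. We allow $H_\nu$ to contain bonds longer than $r_0$, provided that each given line belongs to none of them for large $\nu$. This covers free and periodic boundary conditions. Let $\omega_\nu$ be the limit as $\beta\to\infty$ of the Gibbs state of $H_\nu$. A weak limit point of the $\omega_\nu$ is called a *limit ground state*. It is SU($N$)-invariant.

A ground state $\omega$ is *gapped* if for some $\gamma>0$ and all local observables $O$
$$
\omega(O^*[H,O])\ge\gamma\big(\omega(O^*O)-|\omega(O)|^2\big).\tag{2.3}
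$$
Equivalently, the GNS Hamiltonian $H_\omega\ge0$ has kernel $\mathbb C\Omega$ and no spectrum in $(0,\gamma)$.

We use five standard facts about the dynamics $\tau_t$. For (F1)–(F3) see (Bratteli and Robinson, 1987, 1997).

- (F1) The local observables are a core for the generator of $\tau_t$. Hence the dynamics of $H_\nu$ converges strongly to $\tau_t$, and the local vectors are a core for $H_\omega$.
- (F2) For a ground state, $e^{itH_\omega}$ belongs to the von Neumann algebra of the GNS representation. In particular a gapped ground state is pure.
- (F3) For a factor state and fixed $O$, $\omega(OO')-\omega(O)\omega(O')\to0$ uniformly over $O'$ of norm one supported outside a growing ball.
- (F4) For fixed $t$, $\tau_t(O)$ is approximated in norm by observables supported within distance $r$ of the support of $O$. The error vanishes as $r\to\infty$, uniformly over $O$ of bounded norm and support size (Nachtergaele et al., 2006).
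- (F5) Let $\omega$ be gapped, and let $O,O'$ be observables of norm one at the sites $x,y$, with $\omega(O')=0$. Then $|\langle\Omega,Oe^{-tH_\omega}O'\Omega\rangle|\le Ce^{-c(|x-y|+t)}$ for $t\ge0$. This is Theorem 2 of (Nachtergaele and Sims, 2006), combined with the trivial bound $e^{-\gamma t}$.

It is convenient to remove $V$. On the system of all lines define
$$
\tilde H=H^0+H',\qquad H'=\sum_x\ \sum_{\{u,v\}\text{ at }x}(1-h_{uv}).\tag{2.4}
$$

**Lemma 2.1.** *i) In a finite volume, let $E_1$ be the ground state energy of $H$. The eigenvectors of $\tilde H$ with energy below $E_1+1$ are the images under $V$ of those of $H$, with the same energies.*

*ii) If $\omega$ is a gapped limit ground state of $H$, then $\tilde\omega=\omega(V^*\cdot V)$ is a gapped limit ground state of $\tilde H$.*

*Proof.* The matrix $-H^0$ has non-negative entries, so $H^0$ has a non-negative ground state vector. Its symmetrization is a nonzero ground state vector in the range of $V$. Thus $H^0\ge E_1$. The operator $H'$ commutes with $H^0$ and vanishes exactly on the range of $V$. Its eigenvalues are non-negative integers, because the sum of all transpositions has integer eigenvalues in every representation of a symmetric group. This proves i).

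For a local $O$ put $O_0=V^*OV$ and $O_1=(1-VV^*)OVV^*$, with $V$ taken over the support of $O$. By i),
$$
\tilde\omega_\nu(O^*[\tilde H_\nu,O])\ge\omega_\nu(O_0^*[H_\nu,O_0])+\tilde\omega_\nu(O_1^*O_1).
$$
Moreover $\tilde\omega(O)=\omega(O_0)$ and $\tilde\omega(O^*O)=\omega(O_0^*O_0)+\tilde\omega(O_1^*O_1)$. Letting $\nu\to\infty$ gives (2.3) for $\tilde\omega$ with the constant $\min(\gamma,1)$. ∎

Up to a constant, $\tilde H$ has the same form as $H^0$. All proofs from now on are carried out for $\tilde H$, and we drop the tilde.

### 2.2. *The loop measure of a ground state*

A configuration $\eta$ is a locally finite subset of $\mathcal B\times\mathbb R$, whose elements we call events. Draw each line vertically, along the time direction. At an event $(b,t)$ reconnect each pair of $b$, by a crossing in the first case of (2.1) and by two parallel bars in the second. This decomposes the lines into loops, which a priori may be infinite.

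Put $K_b=J_bh_b$ and $\kappa=\sup_b\|K_b\|$. For a ground state $\omega$ and $Y=\{(b_1,t_1),\dots,(b_m,t_m)\}$ with $t_1<\dots<t_m$, define
$$
\rho_\omega(Y)=\langle\Omega,K_{b_1}e^{-(t_2-t_1)H_\omega}K_{b_2}\cdots e^{-(t_m-t_{m-1})H_\omega}K_{b_m}\Omega\rangle .\tag{2.5}
$$
Then $|\rho_\omega(Y)|\le\kappa^m$. Since $H_\omega\ge0$, the operator $e^{-sH_\omega}$ is the average of $e^{i\sigma H_\omega}$ over the Cauchy distribution of width $s$. Therefore
$$
\langle\Omega,O_1e^{-(t_2-t_1)H_\omega}O_2\cdots O_m\Omega\rangle=\mathrm{Av}\ \omega\big(\tau_{\sigma_1}(O_1)\cdots\tau_{\sigma_m}(O_m)\big),\tag{2.6}
$$
where $\sigma_1=0$ and the average is over independent Cauchy increments $\sigma_{j+1}-\sigma_j$ of widths $t_{j+1}-t_j$.

A *window* is the product of a finite set of bonds and a bounded time interval. A *local function* $F$ is a bounded measurable function of the events in a window. Put $\hat F(Y)=\sum_{Y'\subset Y}(-1)^{|Y\setminus Y'|}F(Y')$, so that $F(\eta)=\sum_{Y\subset\eta}\hat F(Y)$, and define
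$$
\mathbf E_\omega F=\int\hat F(Y)\rho_\omega(Y)\,dY .\tag{2.7}
$$
Here $\int dY$ is the sum over $m\ge0$ of $1/m!$ times the integral over $m$ events in the window. The series converges absolutely, as $|\hat F(Y)|\le2^{|Y|}\|F\|_\infty$. For functions of disjoint windows, $\widehat{FG}(Y\cup Y')=\hat F(Y)\hat G(Y')$.

If $\mathbf E_\omega$ is positive, it is the expectation in a unique probability measure $\mu_\omega$ with correlation functions $\rho_\omega$. We call $\mu_\omega$ the *loop measure* of $\omega$. It is stationary in time. It is invariant under time reflection, which conjugates the real number (2.5). It is also invariant under each symmetry that preserves $\omega$.

Let $Z_u=\sum_je^{2\pi ij/N}|j\rangle\langle j|$ act on the line $u$, and let $\leftrightarrow$ mean that two points are on the same loop.

**Proposition 2.2.** *Every limit ground state has a loop measure, and for $t\ge0$*
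$$
\mu_\omega\big((u,0)\leftrightarrow(v,t)\big)\le\langle Z_u\Omega,e^{-tH_\omega}Z_v\Omega\rangle .\tag{2.8}
$$

*Proof.* Consider $H_\nu$ at inverse temperature $\beta$, with periodic time. The matrix elements of the $h_b$ are 0 or 1, and they force the basis label $j$ to be constant along each loop. The Poisson representation (Nachtergaele, 1994, Section 2.1) thus gives a probability measure with density proportional to $N^{\#\text{loops}}$ relative to independent Poisson processes with the couplings as rates. Its correlation functions are the Gibbs expectations of time-ordered products of the $K_b$, and they are bounded by the products of the norms.

As $\beta\to\infty$ they converge to (2.5) for $\omega_\nu$. By (2.6) and (F1) these converge to $\rho_\omega$. Dominated convergence in (2.7) shows that the expectation of every local function converges to $\mathbf E_\omega F$. So $\mathbf E_\omega$ is positive.

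In finite volume the labels of different loops are independent and uniform. The probability of a connection therefore equals the two-point function of $Z_u^*$ and $Z_v$, which converges in the same way. Connection by a path inside a given window is a local event. Passing to the limit and then enlarging the window gives (2.8). ∎

We call a ground state *admissible* if it is gapped, has a loop measure, and satisfies
$$
\mu_\omega\big((u,0)\leftrightarrow(v,t)\big)\le Ce^{-c(|u-v|+|t|)} .\tag{2.9}
$$
Every gapped limit ground state is admissible. Indeed $\omega(Z_v)=0$ by SU($N$) invariance, so (F5) applies to (2.8).

**Lemma 2.3.** *Let $\omega$ be a gapped ground state and $F$ a fixed local function. Let $G$ range over functions with $|G|\le1$ whose windows have a bounded number of bonds and lie in a fixed time interval. Then $\mathbf E_\omega FG-\mathbf E_\omega F\,\mathbf E_\omega G\to0$ uniformly as the distance between the windows tends to infinity.*

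*Proof.* By (2.7) and dominated convergence it suffices to show that $\rho_\omega(Y\cup Y')-\rho_\omega(Y)\rho_\omega(Y')\to0$, for a fixed number of events at fixed times, uniformly as the bonds of $Y'$ recede.

Apply (2.6) to the first term. Apply it also to the second, viewed as an expectation in the ground state $\omega\otimes\omega$ of two uncoupled copies, with $Y$ acting on one copy and $Y'$ on the other. The same average appears in both. So it is enough to prove factorization for fixed real times $\sigma_j$. By (F4), the factors belonging to $Y'$ are close in norm to observables supported far away. They can be commuted to the right with a vanishing error, and (F2) and (F3) finish the proof. ∎

Below, $\|\cdot\|$ applied to a random variable is the norm of $L^2(\mu_\omega)$.

**Lemma 2.4.** *Let $\omega$ be admissible. Let $F,G\in L^2$ be real with mean zero, with $F$ depending on the events before time $s$ and $G$ on those after time $s+t$, $t\ge0$. Then*
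$$
|\mathbf E_\omega FG|\le e^{-\gamma t}\|F\|\,\|G\| .\tag{2.10}
$$
*In particular the unit time shift is mixing.*

*Proof.* We may take $s=0$ and $F,G$ local. For a real local function $F$ of the negative times put
$$
\psi_F=\int\hat F(Y)\,e^{t_mH_\omega}K_{b_m}e^{-(t_m-t_{m-1})H_\omega}\cdots K_{b_1}\Omega\ dY ,
$$
where the empty $Y$ contributes $\hat F(\emptyset)\Omega$. If $F'$ is another such function, let $F'_t$ be its image under the time reflection that exchanges $0$ and $t$. By (2.5) and (2.7),
$$
\mathbf E_\omega FF'_t=\langle\psi_F,e^{-tH_\omega}\psi_{F'}\rangle .
$$
The choice $F'=1$ gives $\langle\psi_F,\Omega\rangle=\mathbf E_\omega F$. The choice $F'=F$, $t=0$ gives $\|\psi_F\|\le\|F\|$, by the Schwarz inequality and reflection invariance. Now write $G=F'_t$ and use the gap. ∎

For $T>0$ let $R_u$ be the supremum of the space-time distances from $(u,0)$ to points on loops that meet $\{u\}\times[-T,T]$.

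**Lemma 2.5.** *If $\omega$ is admissible, then $\mu_\omega(R_u>r)\le C_Te^{-c'r}$ for some $c'>0$, uniformly in $u$. In particular all loops are almost surely finite.*

*Proof.* Let $r$ be large and $\delta=e^{-cr/3}$. Consider the lines within distance $r+r_0$ of $u$, during the times $|t|\le r+1$. Since $\rho_\omega\le\kappa^2$ on pairs, the probability that one of them has two events at most $\delta$ apart is at most $Cr^3\delta$.

Suppose this does not happen. Then each point of these lines with $|t|\le r$ is on the same vertical segment as a point with time in $\delta\mathbb Z$, at distance at most 1. If $R_u>r$, follow a loop from $\{u\}\times[-T,T]$ until it first reaches a point of a line at distance at least $r$ from $(u,0)$. We obtain two connected grid points at distance at least $r-T-2$, one of them on $\{u\}\times[-T-1,T+1]$. There are at most $C_Tr^3\delta^{-2}$ such pairs. By (2.9) the total probability is at most $C_Tr^3(\delta+\delta^{-2}e^{-cr})$. ∎

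## 3. MAIN RESULTS FOR THE TWO-DIMENSIONAL MODELS

The theorems of this section concern the Hamiltonians (2.2). They are proved in Section 4.

*a) Symmetry breaking*

**Theorem 3.1.** *Let $\omega$ be a gapped limit ground state.*

*i) Suppose that a rotation $g$ of order $q$ about a site $x$ is a symmetry of the model. Then the number of distinct states $\omega\circ\alpha_g^j$ is a multiple of*
$$
D=\frac{q}{\gcd(q,n_x)} .\tag{3.1}
$$
*In particular $\omega$ is invariant under $g$ only if $q$ divides $n_x$.*

*ii) Suppose that $\Gamma=\mathbb Z^2$ with the checkerboard sublattices, that the model is translation invariant, and that $n_x$ is odd. Then $\omega$ is not translation invariant.*

Part i) requires no periodicity of the model or of the state. Limit ground states always exist, so for $D>1$ the infinite system cannot have a unique ground state with a gap. For the spin $S$ models of Example 1 the values of $D$ are the predicted ones:

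| Lattice | $q$ | $2S \bmod q$ | $D$ |
|---|---|---|---|
| square | 4 | 1, 2, 3, 0 | 4, 2, 4, 1 |
| honeycomb | 3 | 1, 2, 0 | 3, 3, 1 |

For the single-line models, $D=4$ on the square lattice and $D=3$ on the honeycomb lattice, for every $S$.

*b) Low-lying levels on tori*

Suppose that the sublattice-preserving translation symmetries of the model form a lattice $\mathcal L$ of rank two. Let $H_L$ be the Hamiltonian on the torus $\Gamma/L\mathcal L$, with eigenvalues $E_1(L)\le E_2(L)\le\cdots$, counted with multiplicity.

**Theorem 3.2.** *If a rotation of order $q$ about a site $x$ is a symmetry of the model, then, with $D$ as in (3.1),*
$$
\lim_{L\to\infty}\big(E_D(L)-E_1(L)\big)=0 .
$$

No assumption is made here about the phase the system is in.

*c) Comparison with earlier results*

For half-integer spin per unit cell, the Lieb-Schultz-Mattis theorems of (Hastings, 2004) and (Nachtergaele and Sims, 2007) produce one low-lying excited state on suitable tori. They hold for more general Hamiltonians and give the bound $C\log L/L$. Theorem 3.2 has no rate, but it produces three such states on the square lattice. It also covers odd integer spin on the square lattice and spin 1/2 on the honeycomb lattice, where those theorems say nothing. Where Néel order is known, the absence of a gap is of course not new.

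For quantum dimer models, in which Gauss's law is an exact constraint, see (Kobayashi et al., 2019). That positivity may restrict the possible phases beyond what symmetry does was argued for projected wave functions in (Li and Yang, 2006), and recently from reflection positivity in (arXiv:2612.29534). I know of no earlier proof of the rule (3.1) for a general class of spin Hamiltonians.

The divisibility condition is sharp. Couple a spin $kq/2$ by Heisenberg interactions to $q$ symmetrically placed spins $k/2$. This cluster has a unique, symmetric ground state, and decoupled copies of it form a gapped model in our class.

The restriction to (2.2) cannot be dropped. Tile $\mathbb Z^2$ by crosses of five sites, centred on the lattice generated by $(2,1)$ and $(-1,2)$, with spin 1 at every site. On each cross take minus the projection onto a singlet that is an eigenvector of the fourfold rotation. The ground state is unique, gapped and rotation invariant, although $q=4$ and $2S=2$.

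## 4. QUANTIZATION OF THE FLUX, PROOFS, AND OPEN PROBLEMS

In Sections 4.1 and 4.2, $\omega$ is any admissible state and $\mathbf E=\mathbf E_\omega$.

### 4.1. *Flux and winding numbers*

Orient the loops upward on $A$-lines and downward on $B$-lines. Crossings and bars both respect this orientation. If we start upward from a point $(a,t)$ on an $A$-line and follow its loop, we first return to time $t$ on a $B$-line $m_t^+(a)$. Starting downward defines $m_t^-(a)$. Since all loops are finite, $m_t^\pm$ are bijections from the $A$-lines to the $B$-lines. They are the valence bonds at time $t$, as seen from the future and from the past.

A point $p$ of the plane is *generic* if it is not a site and is not collinear with two sites. A *cut* $\ell$ is an oriented straight segment between two generic points that contains no site. For the straight chord from $u$ to $v$, let $c_\ell(u,v)$ be $1$ if it crosses $\ell$ from left to right, $-1$ if it crosses from right to left, and $0$ otherwise. The flux through $\ell$ is
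$$
\Phi_t^\pm(\ell)=\sum_a c_\ell\big(a,m_t^\pm(a)\big).\tag{4.1}
$$
Its absolute value is at most the number of lines $u$ with $R_u\ge\operatorname{dist}(u,\ell)$, taking $T\geq|t|$. So it is in $L^2$, by Lemma 2.5. The variable $\Phi_t^+$ depends only on the events after $t$, and $\Phi_t^-$ only on those before $t$. By stationarity and time reflection they all have the same law. We denote their mean by $\varphi(\ell)$.

If the cuts $\ell_j$ run counterclockwise around a convex polygon $U$, then $\sum_jc_{\ell_j}(u,v)=1_U(u)-1_U(v)$. Summing over the valence bonds gives Gauss's law,
$$
\sum_j\varphi(\ell_j)=\sum_{x\in U\cap\Gamma_A}n_x-\sum_{x\in U\cap\Gamma_B}n_x .\tag{4.2}
$$

For $s\le t$, let $\lambda$ be a loop that meets the slab of times $[s,t]$. Project it onto the plane, replacing each excursion above $t$ or below $s$ by the chord between its endpoints. This gives a closed oriented polygon $\lambda^{s,t}$. For generic $p$ let
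$$
W_p(s,t)=\sum_\lambda\big(\text{winding number of }\lambda^{s,t}\text{ about }p\big).\tag{4.3}
$$

**Lemma 4.1.** *i) $W_p(s,t)$ is integer-valued, has mean zero, and $\sup_p\|W_p(s,t)\|<\infty$.*

*ii) For fixed $p,s,t$, $\ \mathbf E\,W_p(s,t)W_{p'}(s,t)\to0$ as $p'\to\infty$.*

*iii) For a cut $\ell$ from $p$ to $p'$,*
$$
\Phi_t^+(\ell)-\Phi_s^-(\ell)=W_{p'}(s,t)-W_p(s,t).\tag{4.4}
$$

*iv) For $s\le t\le t'$, the difference $\Delta_p(t,t')=W_p(s,t')-W_p(s,t)$ is independent of $s$ and depends only on the events after $t$.*

*Proof.* Take $T\ge\max(|s|,|t|)$, and let $k_u$ be the number of events on the line $u$ in the slab. All its moments are bounded uniformly in $u$, because $\rho_\omega(Y)\le\kappa^{|Y|}$.

i) A winding number is bounded by the number of edges of the polygon, and it vanishes unless $p$ is in the convex hull. Each edge starts at the end of a vertical segment in the slab, and the line $u$ has $1+k_u$ such segments. If a loop through $u$ has $p$ in its convex hull, then $R_u\ge|u-p|$. Hence
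$$
|W_p(s,t)|\le\sum_u(1+k_u)\,1\big[R_u\ge|u-p|\big].\tag{4.5}
$$
By Lemma 2.5 and the Hölder and Minkowski inequalities, the right side is bounded in $L^4$, uniformly in $p$. The time reflection that exchanges $s$ and $t$ reverses the orientation of every polygon, so the mean is zero.

ii) The loops that do not stay within distance $r$ of $(p,0)$ contribute at most the right side of (4.5) with $|u-p|$ replaced by $\max(|u-p|,r/2)$. This tends to zero in $L^2$ as $r\to\infty$, uniformly in $p$. The remaining contribution depends on a window of bounded size around $p$, and the $L^4$ bound allows us to truncate it. So $W_p$ is approximated in $L^2$ by local functions, uniformly in $p$. Now apply Lemma 2.3.

iii) By Lemma 2.5 and the Borel-Cantelli lemma, only finitely many of the polygons have a convex hull that meets $\ell$. For each of them, the sum of $c_\ell$ over the edges is the winding number about $p'$ minus that about $p$. The edges are the chords from $a$ to $m_t^+(a)$, the chords from $m_s^-(a)$ to $a$, and the horizontal steps at events in the slab. Each pair of each event is traversed once in each direction, so the horizontal steps cancel. This leaves (4.4).

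iv) A winding number is a sum of angles subtended by edges. The edges that come from the parts of loops below time $t$ are the same for $t$ and for $t'$, and they cancel in the difference. What remains is a finite sum over excursions above $t$ and over loops lying entirely above $t$. ∎

For a chain along a straight line all $W_p$ vanish. Then (4.4) says that the flux between two neighbouring sites does not change in time. Up to sign it is the total winding number used as an index in (Nachtergaele, 1994). In the plane the flux fluctuates, and we need the gap to control it.

### 4.2. *A phase as order parameter*

For a symmetry $g$ let $\epsilon(g)=\det g$ if $g$ preserves the sublattices, and $\epsilon(g)=-\det g$ if it exchanges them. Here $\det g$ is the determinant of the linear part.

**Theorem 4.2.** *Let $\omega$ be admissible. There are phases $\theta_p\in\mathbb R/\mathbb Z$, defined for generic $p$, such that for every cut $\ell$ from $p$ to $p'$*
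$$
\varphi(\ell)\equiv\theta_{p'}-\theta_p\pmod 1 .\tag{4.6}
$$
*If $g$ is a symmetry that preserves $\omega$, then $\theta_{gp}=\epsilon(g)\theta_p$ and $\varphi(g\ell)=\epsilon(g)\varphi(\ell)$.*

The exponential of the height function of a dimer covering plays the role of the hedgehog operator in (Read and Sachdev, 1990), and $e^{2\pi i\theta_p}$ is modelled on it. The passage from bounded fluctuations to a phase follows the one-dimensional argument of (Aizenman et al., 2001). Step 1 below is a form of the single-mode bound.

*Proof.* Put $X_t^\pm(\ell)=\Phi_t^\pm(\ell)-\varphi(\ell)$. The norm of this variable does not depend on $t$ or on the sign.

*Step 1: the fluctuations of the flux are bounded uniformly in the cut.* Let $C_1=\sup_p\|W_p(0,1)\|$. By Lemma 2.4 and (4.4),
$$
2(1-e^{-\gamma})\|X_0^+(\ell)\|^2\le\|X_1^+(\ell)-X_0^-(\ell)\|^2\le4C_1^2 .
$$
So $\|X_t^\pm(\ell)\|\le C_2$, with $C_2$ independent of $\ell$.

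*Step 2: the winding numbers are bounded uniformly in time.* By Step 1 and (4.4), $\|W_p(0,t)-W_{p'}(0,t)\|\le2C_2$ whenever $p$ and $p'$ are joined by a cut. Fix $p$ and $t$, and let $p'\to\infty$ through such points. Lemma 4.1 ii) gives
$$
\|W_p(0,t)\|^2=\lim_{p'\to\infty}\mathbf E\,W_p(0,t)\big(W_p(0,t)-W_{p'}(0,t)\big)\le2C_2\|W_p(0,t)\| .
$$
Therefore $\|\Delta_p(0,t)\|\le4C_2$ for all $t\ge0$.

*Step 3: construction of the phase.* For integers $n\ge1$ we have $\Delta_p(0,n)=\sum_{j=0}^{n-1}\Delta_p(j,j+1)$. The $j$th term is a time shift of $\Delta_p(0,1)$, has mean zero, and depends only on the events after $j$. By Lemma 2.4 its scalar product with a given local function is $O(e^{-\gamma j})$. Local functions are dense, and the partial sums are bounded by Step 2. Hence
$$
\xi_p=\lim_{n\to\infty}\Delta_p(0,n)
$$
exists as a weak limit in $L^2$.

The unit time shift of $\xi_p$ is the weak limit of $\Delta_p(1,n)$, which is $\xi_p-\Delta_p(0,1)$. Since $\Delta_p(0,1)$ is an integer, $e^{2\pi i\xi_p}$ is invariant under the shift. The shift is mixing, so this variable is almost surely constant. We call the constant $e^{2\pi i\theta_p}$.

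*Step 4: quantization.* By (4.4),
$$
X_n^+(\ell)-X_0^+(\ell)=\Delta_{p'}(0,n)-\Delta_p(0,n).
$$
By Lemma 2.4, $X_n^+(\ell)\to0$ weakly. In the limit we obtain
$$
\varphi(\ell)=\Phi_0^+(\ell)+\xi_{p'}-\xi_p\qquad\text{almost surely}.
$$
As $\Phi_0^+(\ell)$ is an integer, (4.6) follows.

Finally, a symmetry that preserves $\omega$ preserves $\mu_\omega$. Winding numbers and crossing numbers change sign under a reflection of the plane. They also change sign under an exchange of the sublattices, which reverses the loops and the valence bonds. This gives the transformation rules. ∎

*Proof of Theorem 3.1.* We prove it for every admissible state $\omega$.

i) Suppose first that $\omega$ is invariant under the counterclockwise rotation $g$ by $2\pi/q$ about $x$, with $q\ge2$. This rotation fixes a site, so $\epsilon(g)=1$. Choose generic points $p,p'$ such that $p,p',gp,gp',\dots$ are the successive vertices of a small convex $2q$-gon that contains $x$ in its interior and meets no other site. Let $\ell_1$ run from $p$ to $p'$, and $\ell_2$ from $p'$ to $gp$. Gauss's law and the symmetry give
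$$
q\big(\varphi(\ell_1)+\varphi(\ell_2)\big)=\pm n_x .
$$
By Theorem 4.2, $\varphi(\ell_1)+\varphi(\ell_2)\equiv\theta_{gp}-\theta_p=0 \pmod 1$. So $q$ divides $n_x$.

In general, the stabilizer of $\omega$ in the cyclic group generated by $g$ is a rotation group of some order $q'$ dividing $q$. By what we have just shown, $q'$ divides $n_x$. The orbit has $q/q'$ elements, which is a multiple of $D$.

ii) Suppose $\omega$ is translation invariant. Take a unit square with generic corners $p$, $p+e_1$, $p+e_1+e_2$, $p+e_2$. It contains exactly one site. Unit translations have $\epsilon=-1$, so opposite sides, traversed counterclockwise, carry the same mean flux. If $\ell_1,\ell_2$ are the first two sides, then $2(\varphi(\ell_1)+\varphi(\ell_2))=\pm n_x$. But $\varphi(\ell_1)+\varphi(\ell_2)\equiv\theta_{p+e_1+e_2}-\theta_p=0 \pmod 1$. So $n_x$ is even. ∎

### 4.3. *Finitely many ground states*

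The limit of the ground states on tori need not be pure. For Theorem 3.2 we must show that its components have loop measures of their own.

**Lemma 4.3.** *Let $\omega$ be an $\mathcal L$-invariant limit ground state. Suppose that for some $\delta>0$ the spectral subspace of $H_\omega$ for $[0,\delta)$ is finite-dimensional. Then the central decomposition of $\omega$ is a finite sum $\sum_ip_i\omega_i$, with $p_i>0$, in which every $\omega_i$ is admissible.*

*Proof.* By (F2), the map $P\mapsto P\Omega$ embeds the centre of the GNS von Neumann algebra in $\ker H_\omega$. So the centre is finite-dimensional, and its minimal projections decompose $\omega$ into disjoint factor ground states $\omega_i$. Symmetries of $\omega$ permute these projections. Each $\omega_i$ is therefore invariant under the connected group SU($N$) and under a sublattice $\mathcal L'\subset\mathcal L$ of finite index.

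By (F3), the unitaries that implement $\mathcal L'$ in the GNS space of $\omega_i$ converge weakly, for large translations, to the projection onto $\Omega_i$. They preserve the finite-dimensional space $\ker H_{\omega_i}$, on which a limit of unitaries is unitary. So this kernel is one-dimensional. As the spectrum below $\delta$ is finite, $\omega_i$ is gapped.

By (2.6), $\mathbf E_\omega=\sum_ip_i\mathbf E_{\omega_i}$. Let $F\ge0$ be a local function and put $f_i=\mathbf E_{\omega_i}F$, which a priori is a complex number. Let $\bar F\ge0$ be the ergodic average of $F$ over $\mathcal L'$ under $\mu_\omega$. By Lemma 2.3 and induction, $\mathbf E_{\omega_i}$ of a product of $k$ translates of $F$ tends to $f_i^k$ as their mutual distances grow. It is bounded for all positions of the translates. Averaging over the positions gives $\mathbf E_\omega\bar F^k=\sum_ip_if_i^k$ for all $k$. Thus, for large $|z|$,
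$$
\mathbf E_\omega\frac1{z-\bar F}=\sum_i\frac{p_i}{z-f_i}.
$$
The left side is analytic off $[0,\infty)$, and the poles on the right cannot cancel. So $f_i\ge0$, and $\omega_i$ has a loop measure.

Finally, $\mu_{\omega_i}\le\mu_\omega/p_i$. The right side of (2.8) for $\omega$ is a convex combination of the corresponding functions for the $\omega_j$. Each of these decays exponentially by (F5), since $\omega_j(Z_v)=0$. This gives (2.9) for $\omega_i$. ∎

*Proof of Theorem 3.2.* Suppose that $E_D(L)-E_1(L)\ge\delta$ along a subsequence, with $0<\delta<1$. By Lemma 2.1 this also holds for $\tilde H_L$. Choose an orthonormal basis $\psi_L^1,\dots,\psi_L^m$ of the ground state space consisting of eigenvectors of the rotation $g$. Since $m<D$, we may pass to a subsequence along which $m$ is constant and the vector states converge to ground states $\omega^1,\dots,\omega^m$. These are $g$-invariant. Their average $\omega$ is an $\mathcal L$-invariant limit ground state.

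The spectral subspace of each $H_{\omega^k}$ for $[0,\delta)$ has dimension less than $D$. Otherwise (F1) would give a $D$-dimensional space of local observables, all of whose nonzero elements satisfy
$$
\omega^k(O^*[H,O])<\delta\,\omega^k(O^*O).
$$
For large $L$ the vectors $O\psi_L^k$ would then span a $D$-dimensional space with energies below $E_1(L)+\delta$, contrary to the min-max principle.

The GNS representation of $\omega$ embeds in the direct sum of those of the $\omega^k$, compatibly with the Hamiltonians. So Lemma 4.3 applies, and $\omega=\sum_ip_i\omega_i$ with the $\omega_i$ admissible, pure and mutually disjoint. Since $\omega^1\le m\omega$, the state $\omega^1$ is a convex combination of the $\omega_i$, with uniquely determined coefficients. It is $g$-invariant, so the states that occur in it form a union of orbits of $g$. By the proof of Theorem 3.1, each orbit has at least $D$ elements. Hence $\dim\ker H_{\omega^1}\ge D$, which is a contradiction. ∎

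### 4.4. *Open problems*

The proof of Theorem 3.2 uses compactness. It would be useful to have a rate of convergence.

For chains, sufficiently fast decay of the spin-spin correlation can replace the gap. In the plane that decay still makes the loops small, but Steps 1 to 3 also use mixing of the loop variables. I do not know the weakest condition on correlation functions under which (4.6) holds.

The theorems leave open whether spin 2 on the square lattice, or spin 3/2 on the honeycomb lattice, has a fully symmetric gapped ground state for some Hamiltonian of the form (2.2). They also do not say that a gapped ground state has exactly $D$ images. Finally, in three dimensions the winding number about a point has to be replaced by a gauge field, and the argument given here does not apply as it stands.
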